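# Thin Balls and Exact Measures in Stable Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** How can the volume of a random surface be recovered from its distances? We answer this for the stable spheres of Archer, Carrance and Ménard and for every subsequential limit of their stable quadrangulations. The volume measure is an explicit multiple of the packing measure with gauge $r^d(\log\log 1/r)^{1-d}$, where $d=2\alpha/(\alpha-1)$. We also find the exact asymptotic volume of the smallest ball of radius $r$. Both results cover the Brownian sphere. For $\alpha<2$, we prove an integral test for the upper densities, which shows that the volume is not a Hausdorff measure.

## 1. Introduction

This paper determines the small-scale behaviour of the volume measure of the surfaces coded by stable trees with Brownian labels. It settles the two questions on this subject raised by Archer, Carrance & Ménard [ACM24a]. Our starting point is the way in which Kortchemski & Marzouk [KM24] confine the balls of Lévy maps.

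### 1.1. Motivation and literature

**The Brownian sphere.** Uniform quadrangulations are coded by labelled trees through the Cori–Vauquelin–Schaeffer (CVS) bijection, and converge to the Brownian sphere [LG13, Mie13]. Le Gall [LG22] proved that its volume measure is a multiple of the Hausdorff measure with gauge $r^4\log\log(1/r)$. His constant is not explicit.

**Stable spheres.** In [ACM24a] the same bijection is applied to trees whose offspring law has a tail of index $\alpha\in(1,2)$. The resulting quadrangulations are tight, and their subsequential limits have dimension $d=2\alpha/(\alpha-1)$. The *stable sphere* is introduced there as a candidate for the limit.

That paper also estimates the volume of the ball of radius $r$ around a typical point, divided by $r^d$. The lower fluctuations are of order $(\log\log 1/r)^{-u}$, with $u$ located between $1/(\alpha-1)$ and $32\alpha/(\alpha-1)$. The upper ones are of order $(\log 1/r)^{v}$, with $v$ located between $1/(\alpha-1)$ and $2\alpha/(\alpha-1)$. Two questions are left open.

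1. Is the volume a packing measure?
2. Is there a gauge for which the upper density is finite and positive? A negative answer is expected.

**Trees and Lévy maps.** For stable trees, these questions were answered by Duquesne [Duq10, Duq12], after [DLG06]. In a tree, the distances are explicit. In a map they are not, and balls must be compared with simpler sets. In [KM24, Section 4], a ball is trapped between two points lying on either side of the spine issued from its centre. The volume between them is then estimated through subordinators attached to this spine. This gives the fractal dimensions of Lévy maps, and we push the same idea to exact constants.

### 1.2. Main results

#### Background on stable spheres

Fix $\alpha\in(1,2]$ and set
$$d=\frac{2\alpha}{\alpha-1},\qquad b=d-2,\qquad C_\alpha=(2\alpha)^{d/2}\,\frac{(d-1)^{d-1}}{d^{\,d}} .$$
Let $H$ be the normalised height process of the stable tree with branching mechanism $\lambda^\alpha$, viewed on the circle $\mathbb R/\mathbb Z$. Write $\operatorname{dist}$ for the tree pseudo-distance, and $[[s,t]]$ for the segment of the tree between two times. Given $H$, let $Z$ be the continuous centred Gaussian process with $Z_0=0$ and $\operatorname{Var}(Z_s-Z_t)=\operatorname{dist}(s,t)$. Put
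$$D^\circ(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\min_{[t,s]}Z\Big),\qquad D^c(s,t)=Z_s+Z_t-2\min_{[[s,t]]}Z .$$
The function $D^c$ is the cactus pseudo-distance of [CLGM13].

Call a pseudo-distance $D$ *admissible* if $D^c\le D\le D^\circ$. We let $M=[0,1]/\{D=0\}$, we let $\nu$ be the image of the Lebesgue measure, and we write $B(x,r)$ for open balls. Times are identified with their images in $M$.

The stable sphere corresponds to the largest pseudo-distance $D^*\le D^\circ$ that vanishes wherever $\operatorname{dist}$ does. It is admissible. So are the subsequential limits of stable quadrangulations, recalled in Section 2.1.

#### Thin balls

Let
$$g(r)=r^d(\log\log 1/r)^{1-d},\qquad g_*(r)=r^d(d\log 1/r)^{1-d}.$$
For $F\subset M$, let $\mathcal P^*_g(F)$ be the limit as $\delta\to0$ of the supremum of $\sum_i g(r_i)$, taken over families of disjoint balls centred in $F$ with radii $r_i\le\delta$. The packing measure [TT85] is the Borel measure
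$$\mathcal P_g(E)=\inf\Big\{\sum_n\mathcal P_g^*(F_n):E\subset\bigcup_nF_n\Big\}.$$

**Theorem 1.1.** *Almost surely, for every admissible $D$, we have $\nu=C_\alpha\,\mathcal P_g$ and*
$$\liminf_{r\to0}\frac{\nu(B(x,r))}{g(r)}=C_\alpha\qquad\text{for $\nu$-almost every }x .$$

**Theorem 1.2.** *Almost surely, for every admissible $D$,*
$$\lim_{r\to0}\ \inf_{x\in M}\frac{\nu(B(x,r))}{g_*(r)}=C_\alpha .$$

Thus $u=(\alpha+1)/(\alpha-1)$. When $\alpha=2$, the process $H$ is $\sqrt2$ times a standard Brownian excursion. With the usual normalisation of the Brownian sphere, its volume is therefore $\frac{27}{8}\mathcal P_g$, and its smallest ball of radius $r$ has volume asymptotic to $\frac{27}{512}r^4(\log 1/r)^{-3}$. We know of no earlier publication of these formulas.

#### Thick balls

A *gauge* is a positive nondecreasing function $f$, tending to $0$ at $0$, such that $f(2r)/f(r)$ is bounded. We denote the associated Hausdorff measure by $\mathcal H_f$.

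**Theorem 1.3.** *Let $\alpha<2$, let $f$ be a gauge, and let $D$ be either $D^*$ or a subsequential limit of stable quadrangulations. Almost surely, for $\nu$-almost every $x$,*
$$\limsup_{r\to0}\frac{\nu(B(x,r))}{f(r)}=
\begin{cases}0&\text{if }\sum_n\big(2^{-nd}/f(2^{-n})\big)^{\alpha-1}<\infty,\\ \infty&\text{otherwise.}\end{cases}$$
*In the first case, $\mathcal H_f(E)=\infty$ for every Borel set with $\nu(E)>0$. In the second, $\nu$ is carried by an $\mathcal H_f$-null set.*

In particular $v=1/(\alpha-1)$, and Le Gall's theorem has no analogue for $\alpha<2$.

#### Main techniques and difference with previous work

A ball lies inside the subtree cut at the first point of the spine where the label has dropped by $r$. The volume of this subtree is a stable subordinator in $r$, which gives the upper bounds in Theorems 1.1 and 1.2.

A ball also contains an interval of the contour. The point is that this much smaller set gives the *same* constant. This is only true if the two sides of the centre are treated together, which we do through one linear form in five labels. The passage from densities to measures then follows the scheme of [TT85, Duq12].

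Theorem 1.3 needs a better lower bound on distances than $D^c$. As in [KM24], we stop paths with one obstacle on each side of the spine. Here the obstacles are subtrees that are costly to cross, and we build them by induction on the scale. This induction is close in spirit to the renormalisation of [CHN20]. It uses a discrete exit measure, akin to the skeleton of [Kri05].

### 1.3. Open questions and plan

We neither use nor address the uniqueness conjecture of [ACM24a]. In the divergent case of Theorem 1.3, we do not determine $\mathcal H_f(M)$, to which exceptional points may contribute.

Section 2 recalls the models. Section 3 contains the three volume bounds, and Section 4 derives the theorems from them. The letters $c$ and $C$ denote positive constants that may change from line to line.

## 2. Quadrangulations and labelled trees

### 2.1. The discrete setting

A labelled tree is a finite plane tree with integer labels $\ell$ that vary by at most one along each edge. The CVS construction joins each corner to the next corner, in cyclic contour order, whose label is smaller by one. If there is none, the corner is joined to an extra vertex $v_*$.

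A *path* will always be a path of this quadrangulation that avoids $v_*$. Each of its edges comes with an arc of the contour joining its two ends. On this arc, the labels are at least the smaller of the two end labels.

Let $\tau$ be a fringe subtree, that is, a vertex together with its descendants. Its corners form an arc, and an edge is *internal* to $\tau$ if its arc lies within this one. A vertex is on the *left boundary* of $\tau$ if it has a corner whose label is minimal among the corners of $\tau$ up to it. The *right boundary* is defined symmetrically. A *crossing* of $\tau$ is a path of internal edges between the two boundaries. This notion depends only on $\tau$.

**Lemma 2.1.** *Let $\pi$ be a path.*

*(i) If $w$ lies on the tree segment between the ends of $\pi$, then $\pi$ visits a label at most $\ell(w)$.*

*(ii) Suppose that $\pi$ avoids a connected set $A$ of tree vertices. List the components of the complement of $A$ in cyclic order, and lift the position of $\pi$ in this list to $\mathbb Z$. Let $\tau$ be a fringe subtree in the list that contains a label smaller than all those of $\pi$. If the position passes from one side of $\tau$ to the other, then $\pi$ contains a crossing of $\tau$.*

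*Proof.* The arcs of the edges of $\pi$ concatenate into a walk on the tree, and this walk must visit $w$. This proves (i), which is the usual cactus bound.

For (ii), no arc can cover the whole of $\tau$, so the position cannot skip it. Assume by symmetry that the position increases, and consider its last visit to $\tau$ before it first exceeds it. The arc of the entering edge covers an initial part of the contour of $\tau$ and has its smallest label at its end, so this end is on the left boundary. Likewise the exiting edge starts from the right boundary. The edges in between are internal. ∎

Now let $\alpha<2$, and let $\mu$ be a critical offspring law with $\mu([x,\infty))\sim cx^{-\alpha}$. Let $T_n$ be a $\mu$-Bienaymé–Galton–Watson tree conditioned to have $n$ edges. Give it i.i.d. label increments, equal to $+1$ and to $-1$ with probability $p>0$ each, and to $0$ otherwise.

By [Mar20], the rescaled contour and label processes converge to $(H,Z)$, the labels being divided by $R_n=cn^{1/d}$ for a suitable $c$. By [ACM24a], along subsequences, the graph distances between corners divided by $R_n$ converge uniformly, and jointly with these processes, to some $D\le D^*$. Lemma 2.1(i) gives $D\ge D^c$. These $D$ are the *subsequential limits*.

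### 2.2. The continuum setting

Let $\mathbb N$ be the Itô measure of $(H,Z)$ and $\sigma$ the duration, so that $\mathbb N(1-e^{-\lambda\sigma})=\lambda^{1/\alpha}$. Multiplying time by $r^d$, $H$ by $r^2$ and $Z$ by $r$ maps $\mathbb N$ to $r^b\,\mathbb N$. Our almost sure statements about $(H,Z)$ are invariant under this scaling. It therefore suffices to prove them under $\mathbb N$, or under its restriction $\mathbb Q$ to $\{1\le\sigma\le2\}$.

We use four known facts. The first three are from [DLG02, Theorem 3.2.1] and [DLG05, Lemma 3.4 and Proposition 4.8]; see [ACM24b, Section 2] for the versions with labels.

**(R) Re-rooting.** If $(H,Z)^{[s]}$ is the labelled tree re-rooted at time $s$, then $\mathbb N\big[\int_0^\sigma F((H,Z)^{[s]})\,ds\big]=\mathbb N[\sigma F]$.

**(S) Spinal decomposition.** Consider a half-line labelled by a Brownian motion $W$ started from $0$, and an independent subordinator $U$ with Laplace exponent $\alpha\lambda^{\alpha-1}$. Graft labelled trees on it according to a Poisson measure with intensity $dU_a\otimes\mathbb N$. Under $\mathbb N\otimes ds$, the height $H_s$ is distributed according to the Lebesgue measure. Given $H_s=a$, the ancestral line of $s$ read from $s$, with its subtrees and with labels shifted by $-Z_s$, is distributed as the part $[0,a]$ of this model.

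**(P) Poisson marks.** Mark $[0,\sigma]$ at rate $\lambda$. The event that there is a mark has mass $\lambda^{1/\alpha}$. Given this event, the tree spanned by the root and the marks is a Galton–Watson tree whose leaves are the marks, in order. Its offspring generating function is $z+(1-z)^\alpha/\alpha$. Each of its vertices carries an independent exponential length with rate $\alpha\lambda^{2/d}$.

**(L) Stable subordinators** ([Fri64] and [BGT87, Theorem 4.12.9]). If $S$ is a subordinator with exponent $\sqrt{2\alpha}\,\lambda^{1/d}$, then $\liminf_{r\to0}S_r/g(r)=C_\alpha$ almost surely. Moreover, as $\varepsilon\to0$,
$$-\log\mathbb P(S_1\le\varepsilon)\sim\Lambda(\varepsilon):=(C_\alpha/\varepsilon)^{1/(d-1)}=\sup_{\lambda>0}\big(\sqrt{2\alpha}\,\lambda^{1/d}-\lambda\varepsilon\big).$$

## 3. A spinal decomposition and some volume bounds

We first state the three estimates on which the theorems rest.

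A *subtree* is now a maximal open interval $J$ on which $H$ exceeds some level. Its *base* is the point coded by its endpoints. Any two subtrees are nested or disjoint. We say that $J$ *traps $s$ at depth $r$* if $s\in J$ and $Z_s$ exceeds the label of the base by at least $r$. Since $D\ge D^c$, every time in $B(s,r)$ then belongs to $J$.

**Proposition 3.1.** *The following hold $\mathbb N$-almost everywhere, for every $\eta>0$.*

*(i) For almost every $s$, there are arbitrarily small $r$ such that $s$ is trapped at depth $r$ by a subtree of length at most $(C_\alpha+\eta)g(r)$.*

*(ii) For every small enough $r$, some time is trapped at depth $r$ by a subtree of length at most $(C_\alpha+\eta)g_*(r)$.*

For times $t_0\le\dots\le t_4$ in an interval of the circle, set
$$\Phi=Z_{t_0}-2Z_{t_1}+2Z_{t_2}-2Z_{t_3}+Z_{t_4}.$$
An open interval is *$(r,\varepsilon)$-thin* if its length is at most $\varepsilon r^d$ and its closure contains such times with $\Phi\ge2r$. Let $\mathcal N(r,\varepsilon)$ be the largest number of disjoint $(r,\varepsilon)$-thin intervals.

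**Proposition 3.2.** *For every $\delta>0$ there are $C$ and $\varepsilon_0$ such that, for $r\le1$ and $\varepsilon\le\varepsilon_0$,*
$$\mathbb Q[\mathcal N(r,\varepsilon)]\le C\,r^{-d}e^{-(1-\delta)\Lambda(\varepsilon)} .$$

Finally, let $m(s,r)$ be the Lebesgue measure of $\{t:\min_{[[s,t]]}Z\ge Z_s-r\}$.

**Proposition 3.3.** *Let $\alpha<2$, let $D$ be a subsequential limit, and let $V$ be an independent uniform time. There is $C$ such that, for all $r,t>0$,*
$$\mathbb P\big(\nu(B(V,r))>tr^d,\ m(V,Cr)<1/2\big)\le C\,t^{1-\alpha}.$$

### 3.1. Trapping balls along the spine

*Proof of Proposition 3.1.* In the model (S), let $\Sigma_a$ be the total duration of the trees grafted on $[0,a]$. It is a subordinator with exponent $\alpha\lambda^{2/d}$, independent of $W$. Let $\tau_r$ be the hitting time of $-r$ by $W$. Then $S_r=\Sigma_{\tau_r}$ is a subordinator with exponent $\sqrt{2\alpha}\,\lambda^{1/d}$. The subtree based at the point $\tau_r$ of the spine traps the origin at depth $r$ and has length at most $S_r$. Claim (i) thus follows from (L).

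For (ii), let $n(\varepsilon)=\mathbb N(\sigma\le\varepsilon,\ \max Z\ge1)$. This is at most $\mathbb N(\max Z\ge1)$, which is finite. By (S),
$$\varepsilon\,n(\varepsilon)\ge\int_0^\infty\mathbb P(W_a\le-1,\ \Sigma_a\le\varepsilon)\,da .$$
Fix $\delta\in(0,1)$ and keep only the values $a\in[\tau_{1+\delta},\tau_{1+\delta}+(\delta\varepsilon)^{2/d}]$. By the strong Markov property, for small $\varepsilon$ the integral is at least
$$c\,(\delta\varepsilon)^{2/d}\,\mathbb P\big(S_{1+\delta}\le(1-\delta)\varepsilon\big).$$
Letting $\delta\to0$ and using (L), we obtain $n(\varepsilon)\ge e^{-(1+o(1))\Lambda(\varepsilon)}$.

Take $\varepsilon r^d=(C_\alpha+\eta)g_*(r)$. Then $n(\varepsilon)\ge r^{d-\eta'}$ for some $\eta'>0$ and all small $r$.

Consider the labelled forest coded by the unconditioned stable process, and cut a fixed time interval into windows of length $r^d$. In each window, shift the process to the start of the window. Its excursions above its infimum code subtrees. With their relative labels, they form a Poisson measure with intensity $\mathbb N$ in the local time scale. The subtrees completed within different windows are independent.

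Call an excursion good if its duration is at most $\varepsilon r^d$ and its labels reach $r$. During the first $r^b$ units of local time, the number of good excursions is Poisson with mean $n(\varepsilon)$. Independently, the other excursions have total duration at most $r^d/2$ with probability at least $c$. Each window therefore contains a good subtree with probability at least $c\,n(\varepsilon)$, and all windows fail with probability at most $\exp(-cr^{-\eta'})$.

Apply the Borel–Cantelli lemma along geometric sequences of radii with ratio close to $1$. This gives (ii) within every rational time interval, hence within every excursion. ∎

### 3.2. A volume estimate from five labels

Proposition 3.2 relies on the following exponential moment.

**Lemma 3.4.** *Let $k\in\{1,4\}$, $\delta\in(0,1)$, $\lambda\ge1$ and $\theta^2=\frac12(1-\delta)\alpha\lambda^{2/d}$. With $t_0=0$,*
$$\mathbb N\bigg[\int_{0<t_1<\dots<t_k<\sigma}\lambda^ke^{-\lambda t_k}\big(1-e^{-(\sigma-t_k)}\big)\exp\Big(\theta^2\sum_{i=1}^k\operatorname{dist}(t_{i-1},t_i)\Big)\,dt_1\cdots dt_k\bigg]\le C_\delta .$$

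*Proof.* Use the marks of (P), and colour each of them red with probability $1/\lambda$. The factor $\lambda^ke^{-\lambda t_k}$ is the density of the first $k$ marks. The next factor is the probability that a later mark is red.

Explore the Galton–Watson tree in depth-first order up to its $k$-th leaf. Let $N$ be the number of vertices visited and $N'$ the number of pending subtrees. Each pending subtree contains a red leaf with probability $\mathbb N(1-e^{-\sigma})/\lambda^{1/\alpha}=\lambda^{-1/\alpha}$. The left-hand side is therefore at most
$$\mathbb E\big[N'e^{\theta^2L};\ \text{there are at least $k$ leaves}\big],$$
where $L$ is the sum of the distances.

In $L$, the length of a visited vertex is counted once if this vertex is on the ancestral line of the $k$-th leaf, and twice otherwise. Vertices of the second kind lie in completed subtrees, which have at most three leaves in total. No vertex has exactly one child, so there are at most five such vertices. Given the shape of the tree, the expectation of $e^{\theta^2L}$ is thus at most $\delta^{-5}(2/(1+\delta))^N$.

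Realise the offspring numbers as an i.i.d. sequence, so that $N$ is the index of its $k$-th zero. A term is nonzero with probability $1-1/\alpha\le1/2$. Given the positions of the zeros, the sum of the first $N$ terms, which bounds $N'$, has mean at most $CN$. Since $\frac{2}{1+\delta}(1-\frac1\alpha)<1$, we have $\mathbb E[N(2/(1+\delta))^N]<\infty$. ∎

*Proof of Proposition 3.2.* Fix a small $\delta$, and set $x=e^{\delta\Lambda(\varepsilon)}$ and $l=r^d/x$. An interval is *rough* if its length is at most $l$ and the oscillation of $Z$ on it exceeds $\delta r$.

**Step 1: rough intervals are few.** Lemma 3.4 with $k=1$ and $\lambda=1/y$, together with (R), gives for $q\ge1$ and $y\le1/2$
$$\mathbb Q\Big[\int_0^\sigma ds\int_0^y|Z_{s+t}-Z_s|^q\,dt\Big]\le C\,y^{1+q/d}.$$
Let $\beta=1/(2d)$ and $q>2d$. By the Garsia–Rodemich–Rumsey inequality [GRR70], the oscillation of $Z$ on an interval $I$ satisfies
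$$\operatorname{osc}(I)^q\le C|I|^{\beta q-1}\iint_{I^2}\frac{|Z_t-Z_s|^q}{|t-s|^{\beta q+1}}\,ds\,dt .$$
Sum this over disjoint rough intervals, and split the values $|t-s|\le l$ dyadically. The largest number of disjoint rough intervals then has $\mathbb Q$-integral at most
$$C(\delta r)^{-q}\,l^{\,q/d-1}=C\delta^{-q}r^{-d}x^{1-q/d}.$$
For $q$ large, this is at most $Cr^{-d}e^{-\Lambda(\varepsilon)}$.

**Step 2: the remaining thin intervals.** Let $I$ be a thin interval that contains no rough one. Its oscillation is at least $r/2$, so $|I|>l$. Move each of its five times by at most $l$, keeping them ordered and inside $I$. This changes $\Phi$ by at most $8\delta r$. Hence $I$ contains a subset of volume $(l/5)^5$ of
$$\mathcal B=\{t_0<\dots<t_4:\ t_4-t_0\le\varepsilon r^d,\ \Phi\ge(2-8\delta)r\}.$$
The number of disjoint intervals of this kind is therefore at most $(5/l)^5\operatorname{Leb}(\mathcal B)$.

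The form $\Phi$ is the alternating sum of the four increments $Z_{t_i}-Z_{t_{i-1}}$. The times are in contour order, so almost every point of the tree, for the length measure, lies on at most two of the segments $[[t_{i-1},t_i]]$. Consequently
$$\operatorname{Var}(\Phi\mid H)\le2\sum_{i=1}^4\operatorname{dist}(t_{i-1},t_i).$$
Apply the exponential Markov inequality with parameter $\theta$, re-root at $t_0$, and use Lemma 3.4 with $k=4$. For every $\lambda\ge1$,
$$\mathbb Q[\operatorname{Leb}(\mathcal B)]\le C\lambda^{-4}\exp\Big(\lambda\varepsilon r^d-(1-4\delta)\sqrt{2\alpha(1-\delta)}\,\lambda^{1/d}r\Big).$$
For small $\varepsilon$, the exponent is smallest at some $\lambda\ge r^{-d}$, where it equals $-(1-O(\delta))\Lambda(\varepsilon)$. The intervals of this step thus contribute at most $Cr^{-d}x^5e^{-(1-O(\delta))\Lambda(\varepsilon)}$. Since $\delta$ is arbitrary, the claim follows. ∎

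### 3.3. Obstacles on both sides of the spine

In the rest of this section $\alpha<2$. An *individual* is an unconditioned labelled $\mu$-tree, whose labels are measured from its root. Its *line* $k$ consists of the vertices with label $-k$ whose strict ancestors all have larger labels. Given the tree cut at this line, the fringe subtrees rooted on the line are independent individuals.

The sizes $Y_k$ of the lines thus form a Galton–Watson process. It is critical, because the label walk is recurrent. Let $q_k=\mathbb P(Y_k>0)$.

**Lemma 3.5.** *We have $q_k\asymp k^{-b}$ and $\mathbb P(Y_1>y)\le Cy^{-1-1/b}$.*

*Proof.* Let $\varphi(u)=1-\mathbb E[(1-u)^{Y_1}]$ and $e(u)=u-\varphi(u)$, which is $o(u)$. Set
$$\chi(w)=\sum_j\mu(j)(1-w)^j-1+w\sim cw^\alpha .$$
Decomposing at the root gives $\varphi(u)=w-\chi(w)$, where $w=pu+(1-2p)\varphi(u)+p\varphi(\varphi(u))$. Equivalently,
$$e(u)-e(\varphi(u))=\chi(w)/p .$$
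Let $u_0=u$ and $u_{j+1}=\varphi(u_j)$, and let $w_j$ be the corresponding values of $w$. Multiplying by $e(u_j)+e(u_{j+1})=u_j-u_{j+2}$ and summing over $j$, we find
$$e(u)^2=\frac1p\sum_{j\ge0}\chi(w_j)(u_j-u_{j+2})\sim\frac2p\int_0^u\chi .$$
Hence $e(u)\sim cu^{(\alpha+1)/2}=cu^{1+1/b}$.

The first claim follows from $q_{k+1}=q_k-e(q_k)$. For the second, note that $e(u)$ is the mean of $uY_1-1+(1-u)^{Y_1}$. This variable is nonnegative, and is at least $1$ when $Y_1\ge2/u$. ∎

Given $K$, call an individual an *$h$-barrier* if $Y_{4h}>0$ and every crossing with labels in $[-3h,-h]$ has length at least $h/K$. The next lemma is proved in Section 3.4.

**Lemma 3.6.** *There are an integer $K\ge4$ and $p_0>0$ such that, whenever $h$ is a power of $K$, an individual is an $h$-barrier with probability at least $p_0h^{-b}$.*

*Proof of Proposition 3.3.* **Step 1: reduction to a spine.** Plant $T_n$ by attaching a new root leaf at its root corner, with an independent label increment. Outside an event of vanishing probability, every edge of the quadrangulation that is lost has both ends within distance $2$ of the old root in the new quadrangulation. Distances therefore increase by at most $4$, and it suffices to bound balls in the planted tree.

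A planted tree has weight proportional to $\prod_w\mu(\deg w-1)$. Its law is thus invariant under re-rooting at a uniform leaf, and re-rooting does not change the quadrangulation. The contour time of a uniform leaf is asymptotically uniform and independent of the tree. Indeed, Hoeffding's inequality applies to the offspring numbers in depth-first order, the conditioning event has polynomial probability, and the height is $o(n)$. We may hence centre the ball at the root.

Let $h$ be the power of $K$ with $2rR_n\le h/K<2KrR_n$. Let $X$ be the number of vertices at distance less than $h/K$ from the root. When line $4h$ is nonempty, Lemma 2.1(i) shows that $X$ depends only on the tree cut at this line.

Suppose that the cut tree has at most $2n/3$ vertices, of which $y$ lie on the line. By Kemperman's formula and the local limit theorem, $y$ independent trees have the required total size with probability at most $Cy\,n^{-1-1/\alpha}$. The conditioning event has probability at least $cn^{-1-1/\alpha}$. On such cut trees, the conditioned law is therefore at most $C$ times the unconditioned law biased by $Y_{4h}$.

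Denote this biased law by $\widehat{\mathbb P}$. Under $\widehat{\mathbb P}$ there is a spine, whose labels follow the label walk until it hits $-4h$. Its vertices, other than the two ends, have size-biased offspring numbers, and the side subtrees are independent individuals. We shall prove that
$$\widehat{\mathbb P}(X>th^d)\le Ct^{1-\alpha}\qquad(t\ge1).\tag{3.1}$$
On the event $m(V,9K^2r)<1/2$, the cut tree has at most $2n/3$ vertices for large $n$. The proposition then follows from (3.1) by letting $n\to\infty$.

**Step 2: the low part of the spine.** Every vertex counted by $X$ has label at most $h$, and all its ancestors have labels at least $-h$. In an individual, whatever the label of its root, the mean number of such vertices is at most $Ch^2$. This is the Green function bound for the label walk. Similarly, the mean number of spine vertices with label at most $2h$ is at most $Ch^2$.

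Let $X_1$ be the contribution of these low vertices and of their side subtrees, and let $\xi$ have law $\mu$. The function $\min(1,\cdot)$ is concave and subadditive, so
$$\widehat{\mathbb P}(X_1>th^d)\le Ch^2\,\mathbb E\Big[\xi\min\Big(1,\frac{C\xi h^2}{th^d}\Big)\Big]\le Ch^2(th^b)^{1-\alpha}=Ct^{1-\alpha}.$$

**Step 3: the high excursions.** On average, the spine makes at most $Ch$ steps from label $2h$ to label $2h+1$. For each of them, let $A$ be the connected set of vertices with labels above $2h$ that starts there. The complement of $A$ consists of the component of the root and of $\widehat Y$ fringe subtrees rooted at label $2h$, where $\widehat Y$ has the size-biased law of $Y_1$. One of these subtrees contains the rest of the spine. The others are independent individuals.

A path from the root of length less than $h/K$ has labels in $(-h,h)$, so it avoids $A$. By Lemma 2.1(ii), it cannot pass an $h$-barrier. Start from the component of the root and examine the individuals around $A$ in one direction, up to and including the first barrier. Do the same in the other direction. Only the examined individuals can contribute to $X$.

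By Wald's identity and Lemmas 3.5 and 3.6, their mean contribution is at most
$$Ch^2\,\mathbb E\big[\min(\widehat Y,h^b/p_0)\big]\le Ch^2\,(h^b)^{1-1/b}=Ch^{d-1}.$$
Summing over the excursions gives $\widehat{\mathbb E}[X-X_1]\le Ch^d$. Markov's inequality completes the proof of (3.1). ∎

### 3.4. Proof of the technical lemma

*Proof of Lemma 3.6.* Suppose that two children of the root have descendants with label $-4$. Consider the boundary vertices with labels in $[-3,-1]$. Those on the left boundary come no later than the subtree of the first such child. Those on the right boundary come no earlier than the subtree of the last one. Every relevant crossing thus has positive length. An individual is therefore a $1$-barrier with probability at least some $p_1>0$ that does not depend on $K$.

Choose $c_1,c_2$ with $c_1k^{-b}\le q_k\le c_2k^{-b}$ for all $k\ge1$, and set $p_0=\min(p_1,4^{-b}c_1/2)$. Assume the claim at scale $h$, and let $h'=Kh$, with $K$ even.

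Consider the lines $ih$ with $K/2\le i\le3K$. We claim that the tree is an $h'$-barrier if $Y_{4h'}>0$ and each of these lines carries at least $K+2$ $h$-barriers.

Indeed, take a crossing with labels in $[-3h',-h']$ and length less than $h'/K=h$. Its labels lie in $[-(i+3)h,-(i+1)h]$ for one of these values of $i$. Its left end cannot come after a whole barrier of line $ih$, because a barrier contains a smaller label. Likewise, its right end cannot come before one. By Lemma 2.1(ii), it crosses at least $K$ disjoint barriers. Its length is then at least $K\cdot h/K=h$, a contradiction.

It remains to estimate the probability of this event. Stop at the first $k\in[h'/2,3h']$ with $Y_k\le\delta h'^b$. This gives
$$\mathbb P\Big(Y_{4h'}>0,\ \min_{h'/2\le k\le3h'}Y_k\le\delta h'^b\Big)\le q_{h'/2}\,\delta h'^b\,q_{h'}\le2^bc_2^2\,\delta\,h'^{-b}.$$
On a line with more than $\delta h'^b$ vertices, the number of $h$-barriers is binomial with mean at least $\delta p_0K^b$. Since $b>1$, this mean exceeds $2(K+2)$ for large $K$. By Chernoff's bound, the probability that some such line carries too few barriers is at most
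$$3K\,q_{h'/2}\,e^{-\delta p_0K^b/8}.$$
Choose $\delta$ small and then $K$ large, both independently of $h$, so that the last two bounds add up to at most $q_{4h'}/2$. The tree is then an $h'$-barrier with probability at least $q_{4h'}/2\ge p_0h'^{-b}$. ∎

## 4. Computation of the exact measures

### 4.1. The packing measure and the smallest balls

We first relate balls to thin intervals. Let $D$ be admissible, and suppose that $\nu(B(s,r))\le\varepsilon r^d<\sigma$. Let $t_4$ be the first time after $s$ at which $Z_s+Z_t-2\min_{[s,t]}Z$ reaches $r$, and let $t_3$ achieve this minimum. Define $t_0$ and $t_1$ symmetrically before $s$, and put $t_2=s$. Then $\Phi=2r$. Since $D\le D^\circ$, we conclude that
$$B(s,r)\text{ contains an }(r,\varepsilon)\text{-thin interval whose closure contains }s.\tag{4.1}$$
In particular, disjoint balls give disjoint intervals.

*Proof of Theorem 1.1.* Fix $\eta\in(0,C_\alpha)$, and call $B(x,r)$ *deficient* if its volume is less than $(C_\alpha-\eta)g(r)$. Let $r_n=\rho^n$ with $\rho<1$, and let $\varepsilon_nr_n^d=(C_\alpha-\eta/2)g(r_n)$. If $\rho$ is close enough to $1$ and $n$ is large, then (4.1) shows that a deficient ball with radius in $[r_n,r_{n-1}]$ contains an $(r_n,\varepsilon_n)$-thin interval.

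By Proposition 3.2, there is $\eta'>0$ such that $\mathbb Q[\mathcal N(r_n,\varepsilon_n)]\le Cr_n^{-d}n^{-1-\eta'}$ for large $n$. Hence, almost everywhere,
$$\sum_n r_n^d\,\mathcal N(r_n,\varepsilon_n)<\infty.\tag{4.2}$$

The centres of the deficient balls at scale $n$ lie within $\varepsilon_nr_n^d$ of a maximal family of disjoint thin intervals. Their measures are therefore summable. By the Borel–Cantelli lemma, the lower density is at least $C_\alpha-\eta$ almost everywhere. Proposition 3.1(i) shows that it is at most $C_\alpha$. This proves the second claim.

**Upper bound on $\mathcal P_g$.** Let $F$ be closed, and consider disjoint balls centred in $F$ with radii at most $\delta$. By (4.2), the contribution of the deficient ones to $\sum_ig(r_i)$ tends to $0$ as $\delta\to0$, uniformly over such families. The others contribute at most $(C_\alpha-\eta)^{-1}$ times the volume of the $\delta$-neighbourhood of $F$. Thus $\mathcal P_g(F)\le\nu(F)/C_\alpha$. This extends to open sets by monotone limits, and then to Borel sets by the outer regularity of $\nu$.

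**Lower bound on $\mathcal P_g$.** Let $F\subset M$ have outer measure $\nu^*(F)$, and fix $\delta,\eta>0$. By Proposition 3.1(i), almost every time $s$ that projects into $F$ is trapped at some depth $r_s\le\delta$ by a subtree $J_s$ with $|J_s|\le(C_\alpha+\eta)g(r_s)$.

Finitely many of these open intervals cover a measure at least $\nu^*(F)-\eta$. They are nested or disjoint, so the maximal ones are disjoint and cover the same set. The corresponding balls $B(s,r_s)$ are then disjoint, and
$$\sum g(r_s)\ge\frac{\nu^*(F)-\eta}{C_\alpha+\eta}.$$
Hence $\mathcal P_g^*(F)\ge\nu^*(F)/C_\alpha$ for every $F$, which gives $\mathcal P_g\ge\nu/C_\alpha$.

All the almost sure events used here concern $(H,Z)$ only. The result therefore holds for all admissible $D$ simultaneously. ∎

*Proof of Theorem 1.2.* The upper bound is Proposition 3.1(ii). For the lower bound, take $r_n=\rho^n$ and $\varepsilon_nr_n^d=(C_\alpha-\eta)g_*(r_n)$. Proposition 3.2 gives $\mathbb Q[\mathcal N(r_n,\varepsilon_n)]\le Cr_n^{\eta'}$ for some $\eta'>0$. For large $n$ there is thus no $(r_n,\varepsilon_n)$-thin interval. By (4.1), every ball of radius $r_n$ then has volume larger than $(C_\alpha-\eta)g_*(r_n)$. We conclude by monotonicity, letting $\rho\to1$ and $\eta\to0$. ∎

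### 4.2. Upper densities and Hausdorff measures

*Proof of Theorem 1.3.* Let $r_n=2^{-n}$ and $f_n=f(r_n)/r_n^d$.

**The convergent case.** Let $D$ be a subsequential limit, and apply Proposition 3.3 with $r=r_n$ and $t=\delta f_n$. The bounds are summable. Moreover, $m(V,r)\to0$ as $r\to0$, by Proposition 3.1(i). Hence $\nu(B(V,r_n))\le\delta f(r_n)$ for large $n$. Since $f$ is doubling and $\delta$ is arbitrary, the upper density vanishes. The same holds for $D^*$, whose balls are smaller.

**The divergent case.** Since $D\le D^*$, it suffices to treat $D^*$. We work in the model (S), where the Lévy measure of $U$ has tail $cx^{1-\alpha}$. Fix $L>0$ and set $t_n=\max(1,Lf_n)$, so that $\sum_nt_n^{1-\alpha}=\infty$.

Let $E_n$ be the event that $U$ has a jump of size at least $t_nr_n^b$ at some time $a\in(r_n^2/4,r_n^2]$. These events are independent. Since $b(\alpha-1)=2$, we have $\mathbb P(E_n)\asymp t_n^{1-\alpha}$. Let $E'_n\subset E_n$ be the event that such a jump also satisfies the following two conditions.

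(a) We have $U_{a-}<r_n^b$, and all the labels on $[0,a]$ and on the trees grafted on $[0,a)$ lie in $[-r_n,r_n]$.

(b) The trees grafted at $a$ whose labels stay within $r_n$ of $W_a$ have total duration at least $c_0t_nr_n^d$.

At most one jump can satisfy (a). By scaling, (a) has probability bounded below, uniformly in $n$ and $a$. Among the trees in (b), those with duration at least $r_n^d$ form a Poisson number with mean at least $ct_n$. For small $c_0$, condition (b) thus also has probability bounded below. Mecke's formula gives $\mathbb P(E_n')\ge c\,\mathbb P(E_n)$.

For $n\ne n'$, it follows that
$$\mathbb P(E'_n\cap E'_{n'})\le\mathbb P(E_n)\,\mathbb P(E_{n'})\le C\,\mathbb P(E'_n)\,\mathbb P(E'_{n'}).$$
By the Kochen–Stone lemma, infinitely many $E_n'$ occur with positive probability. This event belongs to the germ $\sigma$-field at the origin of the spine, so its probability is $1$.

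On $E_n'$, the bound $D^*\le D^\circ$ places the point $a$ of the spine within $3r_n$ of the origin. It also places the trees in (b) within $3r_n$ of this point. The ball of radius $7r_n$ therefore has volume at least $c_0Lf(r_n)$. Since $L$ is arbitrary and $f$ is doubling, the upper density is infinite.

**Hausdorff measures.** In the convergent case, fix $\eta>0$. Outside a $\nu$-null set, $M$ is the increasing union of the sets of points $x$ such that $\nu(B(x,r))\le\eta f(r)$ for all $r\le1/j$. The mass distribution principle gives $\mathcal H_f(E)\ge c\,\nu(E)/\eta$, and we let $\eta\to0$.

In the divergent case, let $E$ be the set where the upper density is infinite, and fix $L>0$. Every point of $E$ is the centre of arbitrarily small balls with $\nu(B(x,r))\ge Lf(r)$. The $5r$-covering lemma and the doubling property give $\mathcal H_f(E)\le C/L$, and we let $L\to\infty$. ∎
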